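# A Fractional Menger Theorem for Temporal Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal path is a time-respecting walk that never returns to a vertex. It occupies each of its vertices from arrival to departure. Ibiapina, Lopes, Marino and Silva proved that if every two temporal $s,t$-paths occupy a common temporal vertex, then a single temporal vertex meets all of them, and that Menger's equality fails beyond this case. We determine what remains of Menger's Theorem for arbitrary connectivity. Our main result is that if the maximum *fractional* packing of temporal $s,t$-paths has value $x$, then at most $x2^{x-1}$ temporal vertices meet all these paths, whatever the size and lifetime of the graph. This is optimal up to a factor of about $x$, since $2^{x-1}-1$ temporal vertices may be needed. The relaxation cannot be dropped: there are $n$-vertex temporal graphs with only two disjoint paths in which every cut has size $\Omega(n^{1/3})$. It is also NP-hard to distinguish two disjoint paths from $n^{1/3-\varepsilon}$ of them. All results hold for directed and undirected graphs, in the strict and non-strict models.

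## 1 Introduction

Suppose that agents travel from $s$ to $t$ in a network whose links are available only at given times. How many of them can travel without colliding, and how many disruptions are needed to stop them all? In a static graph the two numbers are equal, by Menger's Theorem [12]. In a temporal graph the answer depends on what counts as a collision. If agents may not share a vertex even at different times, equality fails [3, 9]. If they only have to avoid being at the same vertex at the same time, equality holds, provided that an agent may return to a vertex it has left [8, 13].

An agent may therefore have to step aside, let another one pass, and come back. When this is forbidden, agents follow *paths* rather than *walks*. This model was studied for several pairs of terminals in [10, 11], and for a single pair by Ibiapina, Lopes, Marino and Silva [8]. Paths no longer correspond to flows in the time-expanded graph, so the usual duality is lost. We ask whether an approximate duality survives.

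**Problem definition.** A *temporal vertex* is a vertex at a given time, and a path *contains* $(v,\theta)$ if it is at $v$ at time $\theta$. Section 2 gives the formal definitions. For non-adjacent vertices $s,t$ we consider three parameters, the first two of which come from [8].

- $\mathsf{tp}(s,t)$ is the maximum number of temporal $s,t$-paths that pairwise share no internal temporal vertex.
- $\mathsf{tpc}(s,t)$ is the minimum size of a *cut*, that is, a set of internal temporal vertices meeting every temporal $s,t$-path.
- $\mathsf{tp}^*(s,t)$ is the maximum value of a *fractional packing*. This is the largest total amount that can be sent along temporal $s,t$-paths when each internal temporal vertex carries at most one unit.

We usually omit $(s,t)$. Clearly $\mathsf{tp}\le\mathsf{tp}^*\le\mathsf{tpc}$.

**Our results and related works.** The main theorem of [8] says that $\mathsf{tp}=1$ implies $\mathsf{tpc}=1$. The same paper gives examples with $\mathsf{tp}=2k$ and $\mathsf{tpc}=3k$, and we know of no other published bound relating the two parameters. Our main result, Theorem 5, is a duality for every value of the connectivity:
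$$\mathsf{tp}^*\ \le\ \mathsf{tpc}\ \le\ \mathsf{tp}^*\cdot 2^{\mathsf{tp}^*-1}.$$
Thus, whenever there is no small cut, a large flow along paths certifies a lower bound on the cut.

Two constructions show that little more can be hoped for. By Theorem 4, exponential growth with base 2 really occurs. By Corollary 3, $\mathsf{tpc}$ is not bounded by any function of $\mathsf{tp}$, already when $\mathsf{tp}=2$. Table 1 summarizes the situation.

| Objects | Packing | Minimum cut | Reference |
|---|---|---|---|
| walks | maximum is $k$ | exactly $k$ | [8, 13] |
| paths | $\mathsf{tp}=1$ | exactly $1$ | [8] |
| paths | $\mathsf{tp}=2$ | can be $3$ | [8] |
| paths | $\mathsf{tp}=2$ | can be $\Omega(n^{1/3})$ | **Corollary 3** |
| paths | $\mathsf{tp}^*\le x$ | at most $x2^{x-1}$ | **Theorem 5** |
| paths | $\mathsf{tp}^*\le x$ | can be at least $2^{x-1}-1$ | **Theorem 4** |

*Table 1. Packings and cuts with respect to temporal vertices. Our contributions are in bold.*

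The construction with $\mathsf{tp}=2$ also settles the complexity of finding a fixed number of disjoint paths. Two can be found in polynomial time [8]. Ibiapina et al. ask whether three can be found in polynomial time in the strict directed model, and suggest that any fixed number might be tractable in undirected graphs. Corollary 3 rules out both, unless P = NP. They also give a reduction for three paths in the non-strict directed model, with lifetime 3. We do not use it, as it appears to admit an unintended solution in which two of the paths simply wait at the vertices called $w_{1,2}$ and $w_{2,1}$ there.

**Further related work.** When capacities are placed on temporal edges, an exact max-flow min-cut theorem holds [1]. There a walk can be shortened to a path at no cost, because waiting uses no capacity. In static digraphs, bounds on an integral cover in terms of the fractional optimum alone are known for directed cycles [14] and directed multicut [5, 7]. Those bounds are polynomial, unlike ours.

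Our proof starts from the classical idea of rounding a fractional cut by distances from the source (see e.g. [6]). One counting step is modelled on the probabilistic proof of Kraft's inequality (see [2]). In the negative results, Lemma 1 is a version of the semaphore technique [4, 8]. The idea of making other paths prevent waiting inside a satisfiability gadget appears in [8].

**Structure of the paper.** Section 2 contains the definitions and a tool for building examples in all models at once. Section 3 gives the negative results, and Section 4, which is independent of it, proves the main theorem. Section 5 lists open questions.

## 2 Definitions and preliminary results

We write $[k]=\{1,\dots,k\}$. A *temporal (directed) graph* with lifetime $\tau$ consists of a finite (directed) graph $G$ and a set $\lambda(e)\subseteq[\tau]$ for each edge $e$. We fix non-adjacent vertices $s,t$, and put $V^\circ=V(G)\setminus\{s,t\}$ and $n=|V(G)|$. From now on, a *temporal vertex* is a pair $(v,\theta)\in V^\circ\times[\tau]$, also called a *copy* of $v$.

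Let $\gamma=1$ in the *strict* model and $\gamma=0$ in the *non-strict* model. A *temporal path* is a sequence $(v_0,\theta_1,v_1,\dots,\theta_k,v_k)$ in which the vertices are distinct, $\theta_i\in\lambda(v_{i-1}v_i)$, and $\theta_i+\gamma\le\theta_{i+1}$. It *arrives* at $v_i$ at time $\theta_i+\gamma$. For $0<i<k$, it *contains* the copies $(v_i,\theta)$ with $\theta_i+\gamma\le\theta\le\theta_{i+1}$. An *$s,t$-path* is a temporal path with $v_0=s$ and $v_k=t$, and two such paths are *disjoint* if they contain no common temporal vertex. The *four models* arise by choosing directed or undirected, and strict or non-strict.

A *fractional cut* gives non-negative weights to the temporal vertices so that every $s,t$-path has weight at least 1. By linear programming duality, the minimum total weight of a fractional cut is $\mathsf{tp}^*$, and it is attained by rational weights.

### 2.1 Schedules

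A *schedule* is a sequence $\alpha_1,\dots,\alpha_M$ of arcs, with repetitions allowed, none of which enters $s$, leaves $t$, or goes from $s$ to $t$. A *route* is a subsequence that forms a directed path from $s$ to $t$, with no repeated vertex. A *point* is a pair $(v,g)$ with $v\notin\{s,t\}$ and $g\in[M-1]$. It stands for the vertex $v$ between the arcs $\alpha_g$ and $\alpha_{g+1}$. A route that enters $v$ by $\alpha_i$ and leaves by $\alpha_j$ *occupies* the points $(v,g)$ with $i\le g<j$. We define $\mathsf{tp}$, $\mathsf{tp}^*$ and $\mathsf{tpc}$ for a schedule by using routes and points in place of paths and temporal vertices.

**Lemma 1.** *In each of the four models, a schedule with $M$ arcs can be turned in polynomial time into a temporal graph with $O(M)$ vertices and the same values of $\mathsf{tp}$, $\mathsf{tp}^*$ and $\mathsf{tpc}$.*

*Proof.* Replace each arc $\alpha_i=uv$ by a new vertex $z_i$, an edge $uz_i$ with label $3i$, and an edge $z_iv$ with label $3i+1$. Even if these edges are undirected, a temporal path can pass through $z_i$ only from $u$ to $v$. Hence $s,t$-paths correspond bijectively to routes.

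If a route enters $v$ by $\alpha_i$ and leaves by $\alpha_j$, then its path is at $v$ from time $3i+1+\gamma$ to time $3j$. So the path contains $(v,3g+2)$ exactly when the route occupies $(v,g)$.

The other temporal vertices are redundant. A path containing $(v,3g+1)$ or $(v,3g+3)$ also contains $(v,3g+2)$. All routes using $\alpha_i=uv$ occupy $(v,i)$ if $v\ne t$, and $(u,i-1)$ otherwise, which accounts for the copies of $z_i$. Thus the paths containing any given temporal vertex all occupy one common point, and the three parameters are preserved. ∎

## 3 Negative results

### 3.1 Two disjoint paths and arbitrarily large cuts

**Theorem 2.** *In each of the four models, given a CNF formula $\phi$ and an integer $m\ge2$, one can construct, in time polynomial in $|\phi|$ and $m$, a temporal graph with $O(m^3|\phi|)$ vertices such that*

1. *$\mathsf{tpc}=m$;*
2. *$\mathsf{tp}=m$ if $\phi$ is satisfiable; and*
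3. *$\mathsf{tp}=2$ if $\phi$ is unsatisfiable.*

*Proof.* By Lemma 1, it suffices to build a schedule. We may assume that $\phi$ has $p\ge1$ variables and $c\ge1$ clauses, all non-empty.

**The formula gadget.** The gadget has an *occurrence vertex* for each occurrence of a literal in a clause, and further vertices $g_0,\dots,g_p=h_0,h_1,\dots,h_c$. It has two lists of arcs.

- *Early arcs.* For $i=1,\dots,p$ and for each truth value of the $i$-th variable, list in order the arcs of a path from $g_{i-1}$ to $g_i$ through all occurrences of the literal that this value makes false.
- *Late arcs.* For $j=1,\dots,c$ and for each occurrence $o$ in the $j$-th clause, list $h_{j-1}o$ and then $oh_j$.

A path that goes from $g_0$ to $h_0$ by early arcs chooses an assignment and visits all false occurrences. It can continue to $h_c$ by late arcs, without repeating a vertex, exactly when this assignment satisfies $\phi$. Whatever $\phi$ is, a path can also cross the gadget by a *shortcut*: it follows early arcs to an occurrence in the last clause, waits there, and takes the late arc to $h_c$.

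**The schedule.** We use *pool vertices* $b_{l,q}$ for $0\le l\le m$ and $q\in[m]$, and *lane vertices* $a_{l,i}$ for $1\le i\le l\le m$. The schedule begins with the arcs $sb_{0,q}$, continues with stages $1,\dots,m$, and ends with the arcs $a_{m,i}t$.

Stage $l$ has a new vertex $x_l$. For each $i<l$ it also has a copy $\Gamma_{l,i}$ of the gadget, whose vertex $g_0$ is $a_{l-1,i}$. Let $y_1,\dots,y_L$ be all occurrence vertices of this stage, in any order, with $L=0$ when $l=1$. The stage has three phases.

1. List the early arcs of all the gadgets $\Gamma_{l,i}$.
2. For $q=1,\dots,m$, list in order the arcs of the *$q$-th sweep*
$$b_{l-1,q}\to x_l\to y_1\to\dots\to y_L\to b_{l,q}.$$
3. List $x_la_{l,l}$. Then, for $i=1,\dots,l-1$, list the late arcs of $\Gamma_{l,i}$, the arc from its vertex $h_c$ to $x_l$, and the arc $x_la_{l,i}$.

There are $O(m^3|\phi|)$ arcs in total. Every route enters and leaves each stage at a pool vertex or a lane vertex.

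For $j,q\in[m]$, define a route $P_{j,q}$ as follows. It follows the $q$-th sweep in stages $1,\dots,j-1$. In stage $j$ it enters $x_j$ with the $q$-th sweep, waits, and leaves to $a_{j,j}$. In each stage $l>j$ it passes through $\Gamma_{l,j}$ and $x_l$ to $a_{l,j}$. It crosses the gadgets using a satisfying assignment if there is one, and by a shortcut otherwise.

**Proof of Item 1.** Let $\Pi_q$ consist of all points of the vertices $b_{l,q}$, together with the points occupied between consecutive arcs of a $q$-th sweep. Let $T_j$ consist of

- all points of the vertices $a_{l,j}$ and of the gadgets $\Gamma_{l,j}$;
- the points of $x_j$ that precede the arc $x_ja_{j,j}$; and
- for each $l>j$, the point of $x_l$ just before the arc $x_la_{l,j}$.

The sets $\Pi_q$ are pairwise disjoint, and so are the sets $T_j$. A set of fewer than $m$ points therefore misses some $\Pi_q$ and some $T_j$. It then misses $P_{j,q}$, whose points lie in $\Pi_q\cup T_j$. Hence $\mathsf{tpc}\ge m$. The $m$ points of the vertices $a_{m,i}$ just after stage $m$ form a cut, so $\mathsf{tpc}=m$.

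**Proof of Item 2.** If $\phi$ is satisfiable, the routes $P_{j,m+1-j}$ for $j\in[m]$ are pairwise disjoint. Indeed, consider stage $l$. The routes with $j>l$ follow distinct sweeps, and pass $x_l$ before the route with $j=l$ arrives there. The routes with $j<l$ use distinct gadgets and occupy no occurrence vertex during phase 2. They then pass $x_l$ one at a time, after the route with $j=l$ has left it.

**Proof of Item 3.** Let $\phi$ be unsatisfiable. The routes $P_{m-1,2}$ and $P_{m,1}$ are disjoint, because the shortcut is taken only in stage $m$, where $P_{m,1}$ visits no occurrence vertex. Thus $\mathsf{tp}\ge2$.

Suppose that there are three disjoint routes. We prove by induction that after each stage at most one of them is at a lane vertex. This is a contradiction, since all three are at lane vertices after stage $m$. Before stage 1, all three are at pool vertices.

Assume that at most one route enters stage $l$ at a lane vertex, and that at least two leave it at lane vertices. A route going from a pool vertex to a lane vertex enters $x_l$ in phase 2 and leaves $x_l$ in phase 3. As it visits $x_l$ only once, it occupies $x_l$ between these phases. So there is at most one such route. It follows that one route $A$ goes from a lane vertex to a lane vertex, and another route $B$ goes from a pool vertex to a pool vertex. In particular, $B$ visits $y_1,\dots,y_L$ in this order during phase 2.

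At the end of phase 1, the route $A$ is at $h_0$ or at an occurrence vertex of its gadget, since no other vertex it can reach has a later outgoing arc. If it is at $h_0$, it must continue to $h_c$ by late arcs, which is impossible as $\phi$ is unsatisfiable.

Hence $A$ is at some $y_i$, and it arrived there before $B$. By disjointness, $A$ leaves $y_i$ before $B$ arrives. It therefore leaves in phase 2 and, if $i<L$, reaches $y_{i+1}$ before $B$. Repeating this argument, $A$ leaves $y_L$ in phase 2 and ends the stage at a pool vertex. This contradicts the choice of $A$. ∎

**Corollary 3.** *The following hold in each of the four models.*

1. *There are arbitrarily large temporal graphs with $\mathsf{tp}=2$ and $\mathsf{tpc}=\Omega(n^{1/3})$.*
2. *For every fixed $k\ge3$, deciding whether $\mathsf{tp}\ge k$ is NP-complete.*
3. *For every $\varepsilon\in(0,1/3)$, it is NP-hard to distinguish $\mathsf{tp}=2$ from $\mathsf{tp}\ge n^{1/3-\varepsilon}$.*

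*Proof.* For Item 1, apply Theorem 2 to a fixed unsatisfiable formula. For Item 2, take $m=k$; the paths themselves certify a positive answer. For Item 3, take $m=|\phi|^C$ for a large constant $C$, so that $n=O(m^{3+1/C})$. ∎

### 3.2 Cuts can be exponentially larger than fractional packings

The next construction places many copies of a smaller example in series, and adds one vertex through which any copy can be bypassed. A path can use this vertex only once. An integral cut must then destroy two copies, whereas a fractional cut can spread its weight over all of them.

**Theorem 4.** *In each of the four models, for every integer $k\ge1$ and every $\varepsilon>0$, there is a temporal graph with $\mathsf{tp}^*\le k+\varepsilon$ and $\mathsf{tpc}\ge2^k-1$.*

*Proof.* Again we build a schedule. Fix an integer $\beta\ge2$. A *port* is a list $A=(A[1],\dots,A[2^k])$ of vertices. For two ports $A,B$, we define a sequence of arcs $H_j(A,B)$ recursively, starting with the empty sequence $H_0(A,B)$.

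For $j\ge1$, take a new vertex $v$, called the *hub*, and new ports $J_1,\dots,J_{\beta-1}$. Put $J_0=A$ and $J_\beta=B$. The sequence $H_j(A,B)$ consists of $\beta$ consecutive *blocks*. Block $i$ starts with a copy of $H_{j-1}(J_{i-1},J_i)$, whose other vertices are new. It continues with the pairs of arcs
$$J_{i-1}[q]\to v,\qquad v\to J_i[q]\qquad(q=1,\dots,2^k).$$
A *crossing* of $H_j(A,B)$ is a subsequence forming a path from a vertex of $A$ to a vertex of $B$. The whole schedule consists of the arcs from $s$ to $A$, then $H_k(A,B)$, then the arcs from $B$ to $t$.

**A light fractional cut.** Define $c_0=0$ and $c_j=1+\frac{\beta}{\beta-1}c_{j-1}$. We give the points of $H_j$ weights of total $c_j$ so that every crossing has weight at least 1. For $j=0$ there is no crossing.

For $j\ge1$, scale the weights in each of the $\beta$ copies of $H_{j-1}$ by $1/(\beta-1)$. Also put weight $1/(\beta-1)$ on each of the $\beta-1$ points of the hub between consecutive blocks. A crossing that avoids the hub crosses all $\beta$ copies. A crossing that enters the hub in block $i$ and leaves it in block $i'$ occupies $i'-i$ weighted points of the hub, and crosses $\beta-1-(i'-i)$ copies. In both cases its weight is at least 1.

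Thus $\mathsf{tp}^*\le c_k$, and $c_k\le k+\varepsilon$ when $\beta$ is large.

**No small cut.** Let $S$ be a set of at most $2^k-2$ points. A point *spoils* the index $q$ if it is a point of the $q$-th vertex of a port, or a point of a hub between the two arcs of a $q$-th pair. Each point spoils at most one index, so some $q$ is spoiled by no point of $S$.

Consider any copy of $H_j(A,B)$ in the schedule whose hubs, at all depths, carry fewer than $2^j-1$ points of $S$. We claim that it has a crossing from $A[q]$ to $B[q]$ that avoids $S$. For $j=0$ the claim is vacuous, so let $j\ge1$.

If the top hub $v$ carries no point of $S$, go from $A[q]$ to $v$ in the first block, and from $v$ to $B[q]$ in the last. Otherwise, the hubs of the $\beta$ smaller copies carry at most $2^j-3$ points in total. So at most one of these copies carries $2^{j-1}-1$ or more. Bypass that copy, if it exists, by the $q$-th pair of its block, and cross the others by induction. The result repeats no vertex and avoids $S$.

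For $j=k$, the claim shows that $S$ is not a cut. ∎

## 4 Positive results

### 4.1 The fractional Menger Theorem

**Theorem 5.** *In each of the four models, every temporal graph with non-adjacent vertices $s,t$ satisfies*
$$\mathsf{tpc}(s,t)\ \le\ \mathsf{tp}^*(s,t)\cdot2^{\mathsf{tp}^*(s,t)-1}.$$

We first describe the idea. In a static graph, one rounds a fractional cut by cutting at a suitable distance from $s$. This relies on the triangle inequality, which fails here. A light path from $s$ to a temporal vertex of $P$ cannot be continued along $P$ if it has already used a vertex that $P$ visits later.

We therefore measure distances along $P$ using only paths that avoid the future vertices of $P$. These distances depend on $P$. However, near a given distance, only certain *critical* vertices affect them, and on average there are at most $\mathsf{tp}^*$ of these. We record which critical vertices lie in the future of $P$ as a state of an auxiliary static digraph, and apply the classical Menger's Theorem there.

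Put $W=\mathsf{tp}^*(s,t)$. Scaling an optimal rational fractional cut gives a positive integer $R$ and non-negative integer weights $w(p)$ on the temporal vertices such that
$$\sum_p w(p)=WR\qquad\text{and}\qquad\text{every $s,t$-path has weight at least $R$.}$$
For $v\in V^\circ$, let $w(v)$ be the total weight of the copies of $v$.

A *partial path to $(v,\theta)$* is a temporal path from $s$ to $v$ that does not use $t$ and arrives at $v$ by time $\theta$, followed by waiting at $v$ until time $\theta$. It contains the copies of its internal vertices as usual, and the copies of $v$ from its arrival up to time $\theta$. Its *entry weight* is the weight of its temporal vertices other than the copies of $v$. It *avoids* a set $U\subseteq V^\circ$ if none of its internal vertices is in $U$. The last vertex $v$ is allowed to be in $U$.

Taking minima over all partial paths to $p=(v,\theta)$ that avoid $U$, with $\min\emptyset=\infty$, we define

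- $e_{U,\theta}(v)$, the minimum entry weight; and
- $d_U(p)$, the minimum weight when $p$ itself is not counted.

Two facts are immediate.

**(F1)** Enlarging $U$ cannot decrease $e_{U,\theta}(v)$ or $d_U(p)$. Increasing $\theta$ cannot increase $e_{U,\theta}(v)$.

**(F2)** For $p=(v,\theta)$, we have $e_{U,\theta}(v)\le d_U(p)$ and $d_U(p)+w(p)\le e_{U,\theta}(v)+w(v)$.

Our first lemma compares the distances for two different forbidden sets.

**Lemma 6.** *Fix $r$, $\theta$ and $U,U'\subseteq V^\circ$. Suppose that no $u\in U'\setminus U$ satisfies $e_{U',\theta}(u)\le e_{U,\theta}(u)<r$. Then, for every $p=(v,\theta)$:*

1. *if $e_{U,\theta}(v)<r$, then $e_{U',\theta}(v)\le e_{U,\theta}(v)$; and*
2. *if $d_U(p)<r$, then $d_{U'}(p)\le d_U(p)$.*

*Proof.* It suffices to show that every partial path $Q$ to $p$ that avoids $U$ and has entry weight less than $r$ also avoids $U'$. Suppose instead that $Q$ has an internal vertex in $U'$, and hence in $U'\setminus U$. Stopping $Q$ there and waiting until time $\theta$ gives a partial path that avoids $U$ and has entry weight less than $r$.

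Among all partial paths that avoid $U$ and end at some $(u,\theta)$ with $u\in U'\setminus U$, choose one of minimum entry weight and, subject to this, with fewest edges. Its entry weight equals $e_{U,\theta}(u)$ and is less than $r$. It also avoids $U'$, since otherwise stopping it earlier would give a better choice. Thus $e_{U',\theta}(u)\le e_{U,\theta}(u)<r$, a contradiction. ∎

We now define the auxiliary digraph. For $r\in[R]$, the set of *critical* vertices is
$$N(r,\theta,U)=\{u\in V^\circ:\ r-w(u)\le e_{U,\theta}(u)<r\}.$$
A *state* is a triple $\sigma=(r,p,U)$, with $r\in[R]$, $p=(v,\theta)$ a temporal vertex and $U\subseteq V^\circ$, such that

**(S1)** $U\subseteq N(r,\theta,U)\setminus\{v\}$; and

**(S2)** $d_U(p)<r\le d_U(p)+w(p)$.

We say that $\sigma$ has *level* $r$ and is *located at* $p$. We write $N(\sigma)=N(r,\theta,U)$, and define the *mass* of $\sigma$ to be $2^{-|N(\sigma)|}$. By (S2) and (F2), we always have $v\in N(\sigma)$.

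Let $D$ be the digraph on the states with an arc from $(r,(v,\theta),U)$ to $(r+1,(v',\theta'),U')$ whenever
$$e_{U',\theta'}(u)\le e_{U,\theta}(u)\quad\text{for every $u\in V^\circ$ with }e_{U,\theta}(u)<r. \tag{1}$$
A *chain* is a directed path of $D$ from level 1 to level $R$. It has exactly one state of each level, and its mass is the sum of their masses.

We prove that every $s,t$-path gives a chain, that every chain has large mass, and that the total mass is small.

**Lemma 7.** *For every $s,t$-path $P$, there is a chain all of whose states are located at temporal vertices of $P$.*

*Proof.* Let $p_1,\dots,p_m$ be the temporal vertices of $P$ in order, with $p_i=(v_i,\theta_i)$. Let $F_i$ be the set of vertices of $V^\circ$ that $P$ visits after leaving $v_i$. Then $v_i\notin F_i$, the sets $F_i$ are non-increasing, and the times $\theta_i$ are non-decreasing. Put
$$\psi_0=0,\qquad \psi_i=d_{F_i}(p_i)+w(p_i)\quad(i\in[m]).$$
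These values are finite, since the initial parts of $P$ are partial paths. Every partial path to $p_m$ extends by the last edge of $P$ to an $s,t$-path of the same weight, so $\psi_m\ge R$.

We claim that
$$d_{F_i}(p_i)\le\psi_{i-1}\qquad\text{for all }i\in[m]. \tag{2}$$
For $i=1$, use the first edge of $P$. For $i>1$, take a partial path $Q$ to $p_{i-1}$ that avoids $F_{i-1}$ and has weight $\psi_{i-1}$. If $v_i=v_{i-1}$, extend $Q$ by waiting one step. Otherwise $v_i\in F_{i-1}$, so $v_i$ is not on $Q$, and we extend $Q$ by the next edge of $P$. In both cases we obtain a partial path to $p_i$ that avoids $F_i$ and whose only new temporal vertex is $p_i$. This proves (2).

For $r\in[R]$, let $i(r)$ be the least index such that $\psi_j\ge r$ for all $j\ge i(r)$. Then $i(r)\in[m]$, and $i(r)$ is non-decreasing in $r$. Fix $r$, and write $p=p_{i(r)}$, $\theta=\theta_{i(r)}$ and $F=F_{i(r)}$. Since $\psi_{i(r)-1}<r$, inequality (2) gives
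$$d_F(p)<r\le d_F(p)+w(p). \tag{3}$$

Next let $u\in F$, and let $p_j$ be a copy of $u$ on $P$. Then $j>i(r)$, so (F2) and (F1) give
$$r\le\psi_j\le e_{F_j,\theta_j}(u)+w(u)\le e_{F,\theta}(u)+w(u). \tag{4}$$

Define $U_r=\{u\in F: e_{F,\theta}(u)<r\}$. The hypothesis of Lemma 6 holds with $U=U_r$ and $U'=F$. Together with (F1), this shows that $e_{U_r,\theta}(u)=e_{F,\theta}(u)$ whenever either side is less than $r$. In the same way, (3) gives $d_{U_r}(p)=d_F(p)$. Hence $\sigma_r=(r,p,U_r)$ satisfies (S1) by (4), and (S2) by (3). So $\sigma_r$ is a state.

Finally, let $r<R$, and write $F'=F_{i(r+1)}$ and $\theta'=\theta_{i(r+1)}$. We have $U_{r+1}\subseteq F'\subseteq F$ and $\theta'\ge\theta$. If $e_{U_r,\theta}(u)<r$, then (F1) yields
$$e_{U_{r+1},\theta'}(u)\le e_{F,\theta}(u)=e_{U_r,\theta}(u).$$
This is (1), so $\sigma_1,\dots,\sigma_R$ is a chain. ∎

**Lemma 8.** *Every chain has mass at least $R\,2^{-W}$.*

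*Proof.* Let $\sigma_1,\dots,\sigma_R$ be a chain, and let $e_r$ denote the function $e_{U,\theta}$ of the state $\sigma_r$. Suppose that a vertex $u$ belongs to $N(\sigma_r)$ and to $N(\sigma_{r'})$, with $r<r'$. Since $e_r(u)<r$, repeated use of (1) gives $e_{r'}(u)\le e_r(u)$. Therefore
$$r'\le e_{r'}(u)+w(u)<r+w(u).$$
Hence $u$ is critical in at most $w(u)$ states of the chain. This also holds when $w(u)=0$, as such a vertex is never critical. Summing over $u$, we get
$$\sum_{r=1}^R|N(\sigma_r)|\le\sum_{u\in V^\circ}w(u)=WR.$$
By the convexity of $z\mapsto2^{-z}$, it follows that $\sum_r2^{-|N(\sigma_r)|}\ge R\,2^{-W}$. ∎

**Lemma 9.** *The states located at a temporal vertex $p$ have total mass at most $w(p)/2$.*

*Proof.* Write $p=(v,\theta)$. Choose $Z\subseteq V^\circ$ by including each vertex independently with probability $1/2$. Say that a state $\sigma=(r,p,U)$ *agrees* with $Z$ if $Z\cap N(\sigma)=U$. Since $U\subseteq N(\sigma)$, this happens with probability $2^{-|N(\sigma)|}$. So the total mass at $p$ is the expected number of states at $p$ that agree with $Z$.

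If $v\in Z$, no such state agrees with $Z$, because $v\in N(\sigma)\setminus U$. It therefore suffices to show that, for every fixed $Z$, at most $w(p)$ states at $p$ agree with $Z$.

Let $\sigma=(r,p,U)$ and $\sigma'=(r',p,U')$ both agree with $Z$, where $r\le r'$. We check the hypothesis of Lemma 6. Suppose that $u\in U'\setminus U$ satisfies $e_{U',\theta}(u)\le e_{U,\theta}(u)<r$. Since $u\in U'\subseteq N(\sigma')$,
$$r-w(u)\le r'-w(u)\le e_{U',\theta}(u)\le e_{U,\theta}(u)<r.$$
Thus $u\in N(\sigma)$. As $u\in U'\subseteq Z$, we get $u\in Z\cap N(\sigma)=U$, a contradiction. So Lemma 6 applies.

By its second item and (S2),
$$r'\le d_{U'}(p)+w(p)\le d_U(p)+w(p)<r+w(p).$$
Hence the states at $p$ that agree with $Z$ have at most $w(p)$ different levels.

If $r=r'$, then Lemma 6 applies in both directions. Its first item shows that $e_{U,\theta}(u)=e_{U',\theta}(u)$ whenever either side is less than $r$. Then $N(\sigma)=N(\sigma')$, and so $U=Z\cap N(\sigma)=U'$. Thus each level has at most one such state, which completes the proof. ∎

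*Proof of Theorem 5.* Let $K$ be the maximum number of chains that pairwise share no state. By Lemma 9, all states together have mass at most $WR/2$. By Lemma 8,
$$K\cdot R\,2^{-W}\le WR/2,\qquad\text{that is,}\qquad K\le W2^{W-1}.$$
By Menger's Theorem in the finite static digraph $D$, some set of $K$ states meets every chain. Let $S$ be the set of temporal vertices at which these states are located. Then $|S|\le K$, and $S$ meets every $s,t$-path by Lemma 7. ∎

### 4.2 Consequences

Theorems 4 and 5 determine the worst case up to a linear factor.

**Corollary 10.** *For real $x>1$, let $f(x)$ be the largest value of $\mathsf{tpc}$ over all temporal graphs with $\mathsf{tp}^*\le x$, in any one of the four models. Then*
$$2^{x-1}-1\ \le\ f(x)\ \le\ x\,2^{x-1}.$$

*Proof.* The upper bound is Theorem 5. For the lower bound, apply Theorem 4 with $k=\lceil x\rceil-1$ and $\varepsilon=x-k$. ∎

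We also obtain a statement about integral families of paths with small overlap.

**Corollary 11.** *Let $k,c$ be positive integers with $c!>nk$. In each of the four models, there is either a cut of size at most $k2^{k-1}$, or a list of $k$ $s,t$-paths, with repetitions allowed, in which no temporal vertex is used more than $c$ times.*

*Proof.* If there is no such cut, then $\mathsf{tp}^*>k$ by Theorem 5. Normalizing an optimal fractional packing gives a random $s,t$-path that contains each temporal vertex with probability at most $1/k$. Draw $k$ such paths independently.

Suppose that $c+1$ of them share a copy of a vertex $u$. Then the copy of $u$ at which the last of these paths arrives is contained in the other $c$. For a fixed $u$, this has probability at most $k\binom{k-1}{c}k^{-c}\le k/c!$. A union bound over $u$ completes the proof. ∎

## 5 Conclusion

For temporal paths, the minimum cut is controlled by the maximum fractional packing, with a dependence that is exponential of base 2. It is not controlled by the maximum number of disjoint paths once that number exceeds one. We leave three questions open.

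The overlap in Corollary 11 grows slowly with $n$, and we were not able to make it constant. The graphs of Theorem 2 are no obstacle to this, since the $m$ routes $P_{j,j}$ occupy each point at most twice.

**Question 1.** Is there a function $g$ such that every temporal graph has either a cut of size at most $g(k)$, or $k$ $s,t$-paths that use each temporal vertex at most twice?

By Theorem 4, such a function would have to be at least exponential. The same theorem suggests an exact form of our main result.

**Question 2.** Is it always true that $\mathsf{tpc}\le2^{\lfloor\mathsf{tp}^*\rfloor}-1$?

Finally, our proof uses an optimal fractional cut and exact distances, and does not give an efficient algorithm. Deciding whether $\mathsf{tpc}\le h$ is in XP when parameterized by $h$ [8].

**Question 3.** Is there an algorithm, fixed-parameter tractable in $h$, that either finds a cut of size $2^{O(h)}$ or correctly reports that $\mathsf{tpc}>h$?
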